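\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\gep}{\epsilon}

\begin{document}
\title[The quasistationary dichotomy]
{The quasistationary dichotomy for one-dimensional diffusions with arbitrary killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a diffusion on the half-line, with a regular boundary at $0$, killed at an arbitrary state-dependent rate. We prove that, when started from a compactly supported distribution and conditioned on survival, it converges in total variation to a quasistationary distribution if the ground state is integrable, and escapes to infinity if it is not. Earlier versions of this dichotomy required the killing rate near infinity to stay away from the bottom of the spectrum. The theorem holds for general scale, speed and killing measures and for every type of boundary, with one exception: both endpoints are natural, and the exit rate of each equals the bottom of the spectrum. In that case we show that the dichotomy is false, and that any prescribed fraction of the mass may escape. We also treat initial distributions with unbounded support.
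\end{abstract}

\maketitle

\section{Motivation}\label{sec:intro}

In a Markov model of aging, the condition of an individual follows a diffusion, and death arrives at a rate $\kappa$ that depends on this condition. A demographer sees only the survivors. If their distribution settles down, then the observed mortality rate levels off, and D.~Steinsaltz and S.~N.~Evans \cite{SE04} proposed this as an explanation of the mortality plateaus found at extreme ages. It may instead happen that the survivors are found ever further out in the state space. One would like to know which of these occurs in a given model, and whether there is any third possibility.

For diffusions on the half-line killed only at $0$, the question was studied by P.~Mandl \cite{Ma61} and by P.~Collet, S.~Mart\'inez and J.~San Mart\'in \cite{CMSM95}. Internal killing was taken up by Steinsaltz and Evans \cite{SE07}. Write $\gl$ for the bottom of the spectrum. Their Theorem 3.3 says that the conditioned process either converges or escapes to infinity, provided that
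\begin{equation}\label{E:old}
\liminf_{x\to\infty}\kappa(x)>\gl\qquad\text{or}\qquad\limsup_{x\to\infty}\kappa(x)<\gl .
\end{equation}
M.~Kolb and Steinsaltz \cite{KS12} removed several technical side conditions. They also showed that convergence is equivalent to integrability of the ground state, if either $\liminf\kappa>\gl$, or $\lim\kappa$ exists and is smaller than $\gl$. A.~Hening and Kolb \cite{HK19} allowed an exit boundary at $0$, without internal killing and under an additional assumption on the semigroup. N.~Champagnat and D.~Villemonais \cite{CV17} gave criteria for uniform exponential convergence of general killed diffusions, which do not reach a natural boundary with bounded killing. As far as we know, the range $\liminf\kappa\le\gl\le\limsup\kappa$ has remained open, except where the ground state is square-integrable and the classical theory of $\gl$-positive processes (as in \cite{SV66}) applies. This range contains very ordinary models, such as Brownian motion with drift and a periodic killing rate of large amplitude.

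We show that no condition on the killing is needed. On the half-line the dichotomy always holds, and integrability of the ground state always decides it. Equivalently, the conditioned process converges as soon as any quasistationary distribution exists.

It is then natural to ask whether the dichotomy holds for \emph{every} one-dimensional diffusion. We attach an exit rate to each endpoint, and prove the dichotomy unless both exit rates equal $\gl$. In that remaining case, which requires two natural boundaries, we give a counterexample with bounded coefficients. For Markov chains, H.~Kesten \cite{Ke95} showed that the conditioned distributions need not converge, and R.~Foley and D.~McDonald \cite{FM18} that their limit can depend on the starting point. In our example the mass splits, with a fixed fraction converging and the rest escaping.

The proofs in \cite{SE07,KS12} compare the rate at which mass is lost near the origin with the rate far away, so they need the two rates to differ. We use an order property instead. After transformation by the ground state the process is stochastically monotone, and this makes the ground state itself a dominating function for the normalized transition density. The order property is a form of the total positivity discovered by S.~Karlin and J.~McGregor \cite{KM59}. Monotonicity arguments have been applied to conditioned birth-death chains before; see M.~Kijima and E.~Seneta \cite{KS91} and P.~Ferrari and L.~Rolla \cite{FR15}.

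\section{Definitions and assumptions}\label{sec:def}

\subsection{The process}
Let $X$ be a regular diffusion, in the sense of It\^o and McKean, on an interval $I$ with endpoints $-\infty\le\ell<r\le\infty$. Thus $X$ is a strong Markov process whose paths are continuous in $I$ until the lifetime $\tau$, and $\P_x\{T_y<\infty\}>0$ for all $x,y\in I$, where $T_y$ is the hitting time of $y$. Absorption at an endpoint counts as killing, and functions vanish at the cemetery state. We write $S$ for the scale function, $m$ for the speed measure and $P_t$ for the semigroup. The killing measure is arbitrary. Feller's classification of the endpoints always refers to $S$ and $m$ alone.

For a relatively open interval $J\subset I$, let $\gs_J$ be the first time at which $X$ leaves $J$ or is killed. We put $I_c=\{x\in I:x<c\}$ and $\gs_c=\gs_{I_c}$. The following facts are standard; see \cite[Chapter 4]{IM65} and \cite[Chapter II]{BS02}.

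\begin{enumerate}
\item[(D1)] The measure $m$ is Radon on $I$, with full support. With respect to $m$ there is a positive, symmetric, jointly continuous transition density $p_t(x,y)$ satisfying the Chapman--Kolmogorov equations. The Green function $\int_0^\infty e^{-t}p_t(x,y)\,dt$ is finite and continuous.
\item[(D2)] For $c\in I$, the process killed at $T_c$ is a regular diffusion with speed measure $m$ on each component of $I\setminus\{c\}$. Let $p^c_t(x,y)$ be its density, taken to be $0$ unless $x$ and $y$ lie in the same component. For all $x,y$ and almost all $t$,
\[
p_t(x,y)=p^c_t(x,y)+\E_x\bigl[p_{t-T_c}(c,y);\,T_c<t\bigr].
\]
\item[(D3)] Given $\mu>0$, each point of $I$ has a neighborhood $J$ for which $\sup_{x\in J}\E_xe^{\mu\gs_J}<\infty$. If $\ell$ is not natural, the same holds for $J=I_c$ when $c$ is close to $\ell$.
\end{enumerate}
The Laplace transform of (D2) is the first-passage identity for the Green function. For (D3), the Green function formula shows that $\sup_x\E_x\gs_J\to0$ as $J$ shrinks, and Khas'minskii's lemma then applies.

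By the \emph{half-line model} we mean the setting of \cite{SE07,KS12}. Here $\ell=0$, $r=\infty$, and the generator is
\[
\mathcal Lu=\tfrac12u''+bu'-\kappa u,\qquad (1-p_0)u(0)=\tfrac12p_0u'(0),
\]
where $b$ and $\kappa\ge0$ are continuous on $[0,\infty)$, $p_0\in[0,1]$, and $\infty$ is inaccessible. With $B(x)=2\int_0^xb$, we have $S'=e^{-B}$ and $m(dx)=2e^{B(x)}dx$.

The letter $M$ denotes a finite constant that may change from line to line. It never depends on time or on the variable points $x,y$.

\subsection{Exit rates}
The \emph{exit rate} of the left endpoint is
\[
\theta_\ell=\sup\bigl\{\mu>0:\ \E_xe^{\mu\gs_c}<\infty\text{ for some }x<c\text{ in }I\bigr\},
\]
with $\sup\emptyset=0$, and $\theta_r$ is defined symmetrically. It is the exponential rate of decay of the probability of staying alive near the endpoint. By (D3), $\theta_\ell=\infty$ whenever $\ell$ is regular, exit or entrance. If the killing has a rate $\kappa$, then $\theta_\ell\ge\liminf_{x\to\ell}\kappa(x)$.

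\subsection{Eigenfunctions}\label{sec:eig}
On $L^2(m)$ we have $P_t=e^{-tH}$ for a nonnegative self-adjoint operator $H$. Let $\gl$ be the bottom of its spectrum, and put
\[
a_x(t)=e^{\gl t}p_t(x,x),\qquad h_\mu(x,y)=\E_x\bigl[e^{\mu T_y};\,T_y<\infty\bigr].
\]
By Chapman--Kolmogorov and Cauchy--Schwarz,
\begin{equation}\label{E:CS}
e^{2\gl t}p_t(x,y)^2\le a_x(t)a_y(t).
\end{equation}
The first lemma is well known; compare \cite[Lemma 2.2]{KS12}.

\begin{Lem}\label{L:diag}
The function $a_x$ is nonincreasing, and $a_x(t+s)/a_x(t)\to1$ as $t\to\infty$ for every $s$.
\end{Lem}

\begin{proof}
Fix $\gep>0$, and let $\xi$ be the spectral measure of $f=p_\gep(x,\cdot)$. Then
\[
p_{t+2\gep}(x,x)=\langle f,P_tf\rangle=\int_{[\gl,\infty)}e^{-tu}\,\xi(du),
\]
which gives the monotonicity. Let $\gl'=\inf\operatorname{supp}\xi$. If $|g|$ is bounded by a multiple of $f$, then $\langle g,P_tg\rangle=O(e^{-\gl't})$, so the spectral measure of $g$ is carried by $[\gl',\infty)$. Such $g$ are dense because $f>0$, so $\gl'=\gl$. The measures $e^{-tu}\xi(du)$, normalized, therefore concentrate at $\gl$ as $t\to\infty$, which gives the limit.
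\end{proof}

Fix an interior point $o$, and define $a(t)=a_o(t\vee1)$ for all real $t$. Lemma \ref{L:diag} shows that for each $\gep>0$,
\begin{equation}\label{E:potter}
a(t-s)\le Me^{\gep s}a(t)\qquad(t\in\R,\ s\ge0).
\end{equation}
In particular $e^{-\gep t}=o(a(t))$ for every $\gep>0$.

\begin{Lem}\label{L:lower}
For all $x,y\in I$ and $t>0$,
\begin{equation}\label{E:lower}
e^{\gl t}p_t(x,y)\ge\E_x\bigl[e^{\gl T_y};\,T_y<t\bigr]\,a_y(t).
\end{equation}
Moreover $h_\gl(x,y)h_\gl(y,x)\le1$. If $C\subset I$ is compact, then for all large $t$ and all $x,y\in C$,
\begin{equation}\label{E:local}
M^{-1}a(t)\le a_x(t)\le Ma(t),\qquad e^{\gl t}p_t(x,y)\le Ma(t).
\end{equation}
\end{Lem}

\begin{proof}
For almost all $t$, \eqref{E:lower} follows from (D2) with $c=y$ and the monotonicity of $a_y$. Both sides are left-continuous in $t$, so it holds for all $t$. Multiplying \eqref{E:lower} by the same inequality with $x$ and $y$ exchanged, using \eqref{E:CS}, and letting $t\to\infty$, we get $h_\gl(x,y)h_\gl(y,x)\le1$.

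Squaring \eqref{E:lower} and using \eqref{E:CS} gives $\P_x\{T_y<t\}^2a_y(t)\le a_x(t)$. If $x,y\in[d,c]\subset I$, then continuity of paths gives
\begin{equation}\label{E:hit}
\P_x\{T_y<t\}\ge\min\bigl(\P_d\{T_c<t\},\P_c\{T_d<t\}\bigr),
\end{equation}
and the right side is positive for large $t$. Together with \eqref{E:CS}, this proves \eqref{E:local}.
\end{proof}

Let $0\le\mu\le\gl$. By the lemma, $h_\mu$ is finite. Also $h_\mu(x,z)=h_\mu(x,y)h_\mu(y,z)$ when $y$ lies between $x$ and $z$. There is thus a unique positive function $\psi_\mu$ such that
\begin{equation}\label{E:psi}
\psi_\mu(o)=1,\qquad \psi_\mu(x)=h_\mu(x,y)\,\psi_\mu(y)\quad\text{for }x\le y.
\end{equation}
Since $\P_x\{T_y<\infty\}\le h_\mu(x,y)\le\P_y\{T_x<\infty\}^{-1}$, both $\psi_\mu$ and $1/\psi_\mu$ are bounded on compact sets. We call $\psi=\psi_\gl$ the \emph{ground state}. We write $\nu(\psi)$ for $\int\psi\,d\nu$, and when $m(\psi)<\infty$ we put $\rho=\psi m/m(\psi)$.

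In the half-line model, let $u_\mu$ solve $\mathcal Lu=-\mu u$ with $u(0)=p_0$ and $\frac12u'(0)=1-p_0$. Then $\gl$ is the largest $\mu$ for which $u_\mu$ is positive on $(0,\infty)$; see \cite{Ma61} and \cite[Section 2.1]{KS12}. For $0\le\mu\le\gl$, the process $e^{\mu t}u_\mu(X_t)$ stopped at $\gs_c$ is a local martingale. It is dominated by a multiple of $e^{\gl\gs_c}$, which is integrable by Lemma \ref{L:glue}. So $u_\mu(x)=h_\mu(x,c)u_\mu(c)$, and $\psi_\mu$ is a multiple of $u_\mu$. In particular, the Lebesgue density of $\psi m$ is a multiple of the function $\phi_{\underline\gl}$ of \cite{SE07}.

\subsection{Asymptotic properties}
For an initial distribution $\nu$, write
\[
F_t(\nu,\cdot)=\P_\nu\{X_t\in\cdot\mid\tau>t\}.
\]
A probability $\nu$ is \emph{quasistationary} if $F_t(\nu,\cdot)=\nu$ for all $t$. In that case $\nu P_t=e^{-\eta t}\nu$ for some $\eta\ge0$. The process \emph{escapes} from $\nu$ if $F_t(\nu,C)\to0$ for each compact $C\subset I$, and it \emph{escapes to $r$} if $F_t(\nu,\{y\le c\})\to0$ for each $c\in I$. It has \emph{asymptotic killing rate} $\eta$ if $\P_\nu\{\tau>t+s\mid\tau>t\}\to e^{-\eta s}$ for all $s>0$.

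\section{Outline of the paper and statement of main results}\label{sec:main}

The main result is the following.

\begin{Thm}\label{T:main}
Suppose that $\theta_\ell\ne\gl$, and let $\nu$ have compact support in $I$.
\begin{enumerate}
\item If $m(\psi)<\infty$, then $\rho$ is quasistationary, $F_t(\nu,\cdot)\to\rho$ in total variation, and
\begin{equation}\label{E:surv}
\P_\nu\{\tau>t\}\sim\nu(\psi)\,m(\psi)\,p_t(o,o)\qquad(t\to\infty).
\end{equation}
In particular the asymptotic killing rate is $\gl$, and for all $x,y\in I$ we have $\P_x\{\tau>t\}/\P_y\{\tau>t\}\to\psi(x)/\psi(y)$.
\item If $m(\psi)=\infty$, then $X$ escapes from $\nu$. If in addition $\theta_\ell>\gl$, it escapes to $r$.
\end{enumerate}
When $\theta_\ell<\gl$, the second alternative always holds.
\end{Thm}

Nothing is assumed about the right endpoint. By reflection, the dichotomy therefore holds for every regular diffusion unless $\theta_\ell=\theta_r=\gl$. The hypothesis is automatic when $\ell$ is not natural, and then we can say slightly more.

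\begin{Cor}\label{C:half}
Suppose that $\ell$ is regular, exit or entrance, as it is in the half-line model. The following are equivalent:
\begin{enumerate}
\item[(a)] $m(\psi)<\infty$;
\item[(b)] $F_t(\nu,\cdot)$ converges in total variation for every compactly supported $\nu$;
\item[(c)] there exists a quasistationary distribution.
\end{enumerate}
If they fail, $X$ escapes to $r$ from every compactly supported distribution.
\end{Cor}

Thus \eqref{E:old} can simply be deleted from the theorem of Steinsaltz and Evans. Deciding between the alternatives is now a question about one ordinary differential equation, and the explicit criteria of Kolb and Steinsaltz follow in a few lines.

\begin{Cor}\label{C:coef}
In the half-line model, started from a compactly supported distribution, the conditioned process
\begin{enumerate}
\item converges if $\liminf_{x\to\infty}\kappa(x)>\gl$;
\item converges if $\limsup_{x\to\infty}\kappa(x)<\gl$ and $S(\infty)=\infty$;
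\item escapes to infinity if $\kappa(x)\le\gl$ for all large $x$ and $S(\infty)<\infty$.
\end{enumerate}
\end{Cor}

Part (1) is in \cite{KS12}, as are (2) and (3) when $\lim\kappa$ exists and is less than $\gl$.

The exception left by Theorem \ref{T:main} cannot be removed.

\begin{Thm}\label{T:counter}
For each $p\in(0,1)$ there is a diffusion on $\R$, with unit diffusion coefficient, bounded Lipschitz drift and bounded killing rate, such that $m(\psi)<\infty$, $\rho$ is quasistationary, and
\[
F_t(\delta_0,C)\to p\,\rho(C)\qquad\text{for every compact }C.
\]
There is also a diffusion of this kind for which $F_t(\delta_0,[0,1])$ has no limit.
\end{Thm}

We do not have a criterion for convergence in the exceptional case.

The remaining hypothesis in Theorem \ref{T:main} is the compact support of $\nu$. It cannot be dropped altogether, since there may be many quasistationary distributions. The next two results relax it.

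\begin{Thm}\label{T:tail}
Suppose that $\ell$ is not natural and $r\notin I$. Let $\nu$ be any distribution with $\nu(\psi)<\infty$.
\begin{enumerate}
\item For each compact interval $C\subset I$ of positive length, $\P_\nu\{X_t\in\cdot\mid X_t\in C\}$ converges in total variation to the normalized restriction of $\psi m$ to $C$. If $m(\psi)=\infty$, then $X$ escapes to $r$ from $\nu$.
\item If $m(\psi)<\infty$ and $\psi$ is nondecreasing near $r$, then $F_t(\nu,\cdot)\to\rho$ in total variation, and \eqref{E:surv} holds.
\end{enumerate}
\end{Thm}

In the half-line model an integrable $\psi$ is nondecreasing near $\infty$ whenever $\kappa\le\gl$ there, and so in particular when $\kappa\equiv0$; see the proof of Corollary \ref{C:coef}. For birth-death chains, sufficient conditions for attraction to the minimal quasistationary distribution were given in \cite{Vi15} under $\gl$-positive recurrence, which is not assumed here.

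\begin{Thm}\label{T:nonmin}
Suppose that $\ell$ is not natural and $r\notin I$. Let $N\subset(0,\gl)$ be an open interval such that $m(\psi_\mu)<\infty$ and $P_t\psi_\mu=e^{-\mu t}\psi_\mu$ for all $\mu\in N$, and put $\rho_\mu=\psi_\mu m/m(\psi_\mu)$. Let $\eta\in N$, and let $\nu=fm$ be a probability. Suppose that for each $\mu\in N\setminus\{\eta\}$ the ratio $f/\psi_\mu$ is asymptotic at $r$ to a positive function which is nondecreasing if $\mu>\eta$, and nonincreasing if $\mu<\eta$. Then $F_t(\nu,\cdot)\to\rho_\eta$ weakly.
\end{Thm}

One may take $N=(0,\gl)$ in the half-line model with $\kappa\equiv0$, $p_0=0$, $S(\infty)=\infty$, $\gl>0$ and $\infty$ natural; see \cite{MSM01,Ya24}. The hypothesis on $f$ is regular variation, measured against the eigenfunctions of the process. Tail conditions of this type were known for particular processes \cite{MPSM98,LSM00,Po26}, and K.~Yamato \cite{Ya22} has developed an approach through hitting times. Theorems \ref{T:tail} and \ref{T:nonmin} give sufficient conditions only; we do not determine the domains of attraction completely.

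Section \ref{sec:compact} proves a ratio limit theorem for the transition density. Section \ref{sec:whole} supplies the dominating function and proves all the results above except Theorem \ref{T:counter}, which is proved among the examples of section \ref{sec:ex}. Two lemmas on exit times are deferred to section \ref{sec:tech}; they depend only on section \ref{sec:def}.

\section{Convergence on compacta}\label{sec:compact}

To avoid the singularity of $p_t$ at $t=0$ we average over time. Fix $\delta\in(0,1]$, set $p_s=0$ for $s\le0$, and define
\[
K_t(x,y)=\int_t^{t+\delta}e^{\gl s}p_s(x,y)\,ds\qquad(t\in\R).
\]
Constants may depend on $\delta$. Define $K^c_t$ from $p^c$ in the same way. Then (D2) becomes
\begin{equation}\label{E:fp}
K_t(x,y)=K^c_t(x,y)+\E_x\bigl[e^{\gl T_c}K_{t-T_c}(c,y);\,T_c<\infty\bigr].
\end{equation}
For compact $C\subset I$ we have
\begin{equation}\label{E:Klocal}
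K_t(x,y)\le Ma(t)\qquad(x,y\in C,\ t\in\R).
\end{equation}
This follows from \eqref{E:local} for large $t$, and from the local boundedness of the Green function for the remaining $t$.

In the half-line model, the next result is essentially the convergence on compacta of \cite{Ma61,SE07,KS12}. The proof below does not use an eigenfunction expansion.

\begin{Prop}\label{P:ratio}
If $\theta_\ell>\gl$, then for all $x,y\in I$,
\[
\lim_{t\to\infty}\frac{e^{\gl t}p_t(x,y)}{a(t)}=\psi(x)\psi(y).
\]
\end{Prop}

\begin{proof}
Let $x<y$. By Lemma \ref{L:glue} there is $\mu=\gl+\gep>\gl$ with $\E_xe^{\mu\gs_y}<\infty$, and so $h_\mu(x,y)<\infty$. By \eqref{E:Klocal}, \eqref{E:potter} and \eqref{E:local}, both $K_{t-s}(y,y)$ and $K_{t-s}(y,x)$ are at most $Me^{\gep s}a_y(t)$, for $s\ge0$ and large $t$. This justifies two applications of dominated convergence in \eqref{E:fp}, with $c=y$.

First, $K_{t-s}(y,y)\sim\delta a_y(t)$ for each $s$ by Lemma \ref{L:diag}, and $K^y_t(x,y)=0$. Hence
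\[
K_t(x,y)\sim\delta\,h_\gl(x,y)\,a_y(t).
\]
Second, apply \eqref{E:fp} to the pair $(x,x)$. By Lemma \ref{L:green}, $K^y_t(x,x)=O(e^{-\gep t})=o(a_y(t))$. Hence
\[
\delta a_x(t)\sim K_t(x,x)\sim\delta\,h_\gl(x,y)^2a_y(t).
\]
By \eqref{E:psi}, it follows that $a_x(t)\sim\psi(x)^2a(t)$ for every $x\in I$. For $x<y$, \eqref{E:CS} now bounds the upper limit in the proposition by $\psi(x)\psi(y)$. By \eqref{E:lower}, the lower limit is at least $h_\gl(x,y)\psi(y)^2=\psi(x)\psi(y)$.
\end{proof}

\section{Convergence on the whole interval}\label{sec:whole}

\subsection{Monotonicity}

\begin{Lem}\label{L:mono}
Suppose that $r\notin I$ and $0\le\mu\le\gl$. If $g\ge0$ is nonincreasing, then so is $P_t(g\psi_\mu)/\psi_\mu$.
\end{Lem}

\begin{proof}
Fix $c\in I$. For $x<c$, let $\Q_x$ be the law of the path stopped at $T_c$, under the probability with density
\[
h_\mu(x,c)^{-1}e^{\mu T_c}\indic\{T_c<\infty\}
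\]
relative to $\P_x$. If $U$ is a stopping time, then on $\{U<\gs_c\}$ the conditional expectation of this density, given the past at $U$, is $e^{\mu U}\psi_\mu(X_U)/\psi_\mu(x)$. The laws $\Q_x$ therefore define a strong Markov process. It has continuous paths, is never killed, and is eventually absorbed at $c$.

Run independent copies of this process from two starting points, and let them move together once they meet. By continuity they never change order. Since $g\indic_{I_c}$ is nonincreasing, so is the function
\[
x\mapsto\Q_x\bigl[g(X_t);\,t<T_c\bigr]=\frac{e^{\mu t}}{\psi_\mu(x)}\E_x\bigl[(g\psi_\mu)(X_t);\,t<T_c\bigr]
\]
on $I_c$. Now let $c\uparrow r$. On $\{t<\tau\}$ the path up to time $t$ lies in a compact subset of $I$, so monotone convergence completes the proof.
\end{proof}

\subsection{The dominating function}
Assume that $\theta_\ell>\gl$. Fix $C=[d,c]\subset I$ with $d<c$, taking $c=r$ if $r\in I$. Let $\mu=\gl+\gep$ be given by Lemma \ref{L:glue} for this $c$, and put
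\[
D(y)=\begin{cases}h_\mu(y,d)&\text{if }y<d,\\ \psi(y)&\text{if }y\ge d.\end{cases}
\]
By Lemma \ref{L:green},
\begin{equation}\label{E:Dint}
\int_{y\le c}D(y)\bigl(1+\psi(y)\bigr)\,m(dy)<\infty .
\end{equation}

\begin{Lem}\label{L:dom}
For all $t\in\R$, $x\ge d$ and $y\le c$,
\begin{equation}\label{E:dom}
K_t(x,y)\le Ma(t)D(x)D(y).
\end{equation}
Moreover, for $t\ge1$ and $x\ge d$,
\begin{equation}\label{E:left}
e^{\gl t}\P_x\{X_t\le c\}\le Ma(t)\psi(x).
\end{equation}
\end{Lem}

\begin{proof}
For $x,y\in C$, \eqref{E:dom} is \eqref{E:Klocal}. If $y<d\le x$, then by symmetry and \eqref{E:fp},
\[
K_t(x,y)=\E_y\bigl[e^{\gl T_d}K_{t-T_d}(d,x);\,T_d<\infty\bigr].
\]
So by \eqref{E:potter}, the bound for the pair $(x,d)$ implies the bound for all pairs $(x,y)$ with $y<d$. This proves \eqref{E:dom} for $x\in C$, and reduces the remaining case to $x>c$, $y\in C$. In that case $r\notin I$.

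Define
\[
V_t(x)=\int_{z\le c}K_t(x,z)\psi(z)\,m(dz).
\]
Lemma \ref{L:mono}, with $g=\indic_{\{z\le c\}}$, shows that $V_t/\psi$ is nonincreasing. Using the case already proved and \eqref{E:Dint}, we get
\begin{equation}\label{E:V}
V_t(x)\le\frac{\psi(x)}{\psi(c)}V_t(c)\le Ma(t)\psi(x)\qquad(x>c).
\end{equation}
By \eqref{E:hit} there is an integer $n$ such that $\P_z\{T_y\le n\delta\}$ is bounded away from $0$ for $y,z\in C$. By (D2),
\[
\sum_{j=0}^nK_{t+j\delta}(z,x)=\int_t^{t+(n+1)\delta}e^{\gl s}p_s(z,x)\,ds\ \ge\ \P_z\{T_y\le n\delta\}\,K_t(y,x).
\]
Integrating over $z\in C$ against $\psi m$ gives $K_t(x,y)\le M\sum_{j=0}^nV_{t+j\delta}(x)$. With \eqref{E:V}, this completes the proof of \eqref{E:dom}.

If $X_t\le c$, then during $[t-1,t]$ the process either stays at or below $c$, or visits $c$. The first event has probability at most $\int_{t-1}^t\P_x\{X_s\le c\}\,ds$. After a visit to $c$, the process spends an expected time $\int_0^1\P_c\{X_s\le c\}\,ds>0$ at or below $c$ in the next unit of time. Hence
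\[
\P_x\{X_t\le c\}\le M\int_{t-1}^{t+1}\P_x\{X_s\le c\}\,ds,
\]
and \eqref{E:left} follows from \eqref{E:dom} with $\delta=1$ and \eqref{E:Dint}.
\end{proof}

\subsection{The dichotomy: proof of Theorem \ref{T:main}}
Suppose first that $\theta_\ell>\gl$, and choose $C=[d,c]$ as above to contain the support of $\nu$. By Proposition \ref{P:ratio} and \eqref{E:local},
\begin{equation}\label{E:ptwise}
f_t(y):=\frac{e^{\gl t}}{a(t)}\int p_t(x,y)\,\nu(dx)\longrightarrow\nu(\psi)\psi(y)\qquad(y\in I).
\end{equation}
Note that $m(f_t)=e^{\gl t}\P_\nu\{\tau>t\}/a(t)$.

If $m(\psi)=\infty$, Fatou's lemma gives $m(f_t)\to\infty$. By \eqref{E:left}, $\int_{y\le c}f_t\,dm$ stays bounded. Since $c$ may be taken as large as we like, $X$ escapes to $r$.

If $m(\psi)<\infty$, then $D$ is integrable. By \eqref{E:dom} and the symmetry of $K_t$, we have $K_t(x,y)\le Ma(t)D(y)$ for all $x\in C$ and $y\in I$. Also $K_t(x,y)/a(t)\to\delta\psi(x)\psi(y)$. By dominated convergence,
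\[
\frac1{a(t)}\int_t^{t+\delta}e^{\gl s}\P_\nu\{\tau>s\}\,ds\longrightarrow\delta\,\nu(\psi)m(\psi).
\]
The integral lies between $\delta e^{\gl t}\P_\nu\{\tau>t+\delta\}$ and $\delta e^{\gl(t+\delta)}\P_\nu\{\tau>t\}$. So the upper and lower limits of $m(f_t)$ are within a factor $e^{\gl\delta}$ of $\nu(\psi)m(\psi)$. Letting $\delta\to0$ proves \eqref{E:surv}.

By Scheff\'e's lemma, \eqref{E:ptwise} now holds in $L^1(m)$, and so $F_t(\nu,\cdot)\to\rho$ in total variation. The statements about the killing rate and the ratios follow from \eqref{E:surv} and Lemma \ref{L:diag}. Letting $t\to\infty$ in
\[
F_t(\nu,\cdot)P_s=\P_\nu\{\tau>t+s\mid\tau>t\}\,F_{t+s}(\nu,\cdot)
\]
gives $\rho P_s=e^{-\gl s}\rho$.

Suppose finally that $\theta_\ell<\gl$. By Lemma \ref{L:green}, $\int_{y\le x}\psi\,dm=\infty$ for every $x\in I$. By \eqref{E:lower}, symmetry and Fatou's lemma,
\[
\liminf_{t\to\infty}\frac{e^{\gl t}\P_x\{\tau>t\}}{a_x(t)}\ge\int_{y\le x}h_\gl(y,x)\,m(dy)=\infty .
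\]
By \eqref{E:local} and Fatou's lemma again, $e^{\gl t}\P_\nu\{\tau>t\}/a(t)\to\infty$. For compact $C$, \eqref{E:local} also gives $e^{\gl t}\P_\nu\{X_t\in C\}=O(a(t))$. So $X$ escapes. \qed

\subsection{Proof of Corollary \ref{C:half}}
Since $\theta_\ell=\infty$, Theorem \ref{T:main} gives everything except the implication (c)$\Rightarrow$(a). Let $\nu$ be a probability with $\nu P_t=e^{-\eta t}\nu$. For a compact interval $C$, Proposition \ref{P:ratio} and Fatou's lemma show that $e^{-\eta t}\nu(C)=\P_\nu\{X_t\in C\}$ is eventually at least a positive multiple of $e^{-\gl t}a(t)$. Hence $\eta\le\gl$.

The measure $\nu$ has the positive density $f(y)=e^\eta\int p_1(x,y)\,\nu(dx)$, and $f=e^{\eta t}P_tf$ at every point. For $x<c$, the strong Markov property gives
\[
f(x)\le e^{\eta t}\E_x\bigl[f(X_t);\,t<\gs_c\bigr]+h_\gl(x,c)f(c).
\]
Integrate over $x\in I_o$, where $c\ge o$. By the symmetry of $p^c$,
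\[
\nu(I_o)\le e^{\eta t}\sup_{x<c}\P_x\{\gs_c>t\}+\frac{f(c)}{\psi(c)}\int_{I_o}\psi\,dm .
\]
The first term on the right tends to $0$ as $t\to\infty$, by Lemma \ref{L:glue}. The last integral is finite, by Lemma \ref{L:green}. Thus $\psi(c)\le Mf(c)$ for all $c\ge o$, and $m(\psi)<\infty$. \qed

\subsection{Proof of Corollary \ref{C:coef}}
We use the equation $d(du_\mu/dS)=(\kappa-\mu)u_\mu\,dm$, and recall that $\psi$ is a multiple of $u_\gl$.

(1) Let $\kappa\ge\gl+\gep$ on $[x_0,\infty)$. Suppose that $u_\gl'(x_1)>0$ for some $x_1\ge x_0$. For $\mu$ slightly larger than $\gl$, the solution $u_\mu$ is then positive on $(0,x_1]$, with $u_\mu'(x_1)>0$. Beyond $x_1$ it is convex in $S$ as long as it is positive, so it stays positive. This contradicts the maximality of $\gl$. Hence $\psi'\le0$ on $[x_0,\infty)$, and $\gep\int_{x_0}^\infty\psi\,dm\le-(d\psi/dS)(x_0)<\infty$.

(2) If $\kappa\le\gl$ on $[x_0,\infty)$, then $\psi$ is positive and concave in $S$ there. When $S(\infty)=\infty$ it must be nondecreasing. Hence $\int_{x_0}^\infty(\gl-\kappa)\psi\,dm\le(d\psi/dS)(x_0)$, and $m(\psi)<\infty$ if $\limsup\kappa<\gl$.

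(3) When $S(\infty)<\infty$, concavity shows that $\psi$ is at least a positive multiple of $S(\infty)-S$ on $[x_0,\infty)$. Since $\infty$ is inaccessible, $\int^\infty(S(\infty)-S)\,dm=\infty$. \qed

\subsection{Unbounded support: proofs of Theorems \ref{T:tail} and \ref{T:nonmin}}
Here $\ell$ is not natural and $r\notin I$. We begin with a remark. Let $d$ be an interior point and let $0\le g\le1$. Then
\begin{equation}\label{E:spread}
\sup_{t\ge0}\frac{e^{\gl t}P_tg(d)}{a(t)}<\infty\quad\Longrightarrow\quad\sup_{x\le d}\,\sup_{t\ge0}\frac{e^{\gl t}P_tg(x)}{a(t)}<\infty .
\end{equation}
Indeed, $P_tg(x)\le\P_x\{\gs_d>t\}+\E_x[P_{t-T_d}g(d);\,T_d\le t]$ for $x<d$. By \eqref{E:potter}, this is at most $Me^{-\gl t}a(t)\,\E_xe^{\mu\gs_d}$ for any $\mu>\gl$. For a suitable $\mu$ the expectation is bounded in $x$, by Lemma \ref{L:glue}.

\begin{proof}[Proof of Theorem \ref{T:tail}]
(1) By \eqref{E:left} and \eqref{E:spread}, for each $c\in I$,
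\[
e^{\gl t}\P_x\{X_t\le c\}\le Ma(t)\bigl(1+\psi(x)\bigr)\qquad(x\in I,\ t\ge1).
\]
For each $x$, the measure $e^{\gl t}\P_x\{X_t\in\cdot\cap C\}/a(t)$ converges in total variation to $\psi(x)\indic_C\psi m$, by Proposition \ref{P:ratio} and \eqref{E:local}. The bound allows us to integrate this against $\nu$. It also gives $e^{\gl t}\P_\nu\{X_t\le c\}=O(a(t))$. If $m(\psi)=\infty$, Fatou's lemma gives $e^{\gl t}\P_\nu\{\tau>t\}/a(t)\to\infty$, so $X$ escapes to $r$.

(2) Let $\psi$ be nondecreasing on $[c,r)$, where $c>\ell$. For $y<z\le c$ we have $\psi(y)/\psi(z)=h_\gl(y,z)\le\E_ye^{\gl\gs_c}\le M$. So $\psi(y)\le M\psi(z)$ for all $y\le z$ in $I$. The nonincreasing function $g(y)=\sup_{z\ge y}1/\psi(z)$ therefore satisfies $1\le g\psi\le M$. By Lemma \ref{L:mono}, for $x\ge c$,
\[
\P_x\{\tau>t\}\le P_t(g\psi)(x)\le\frac{\psi(x)}{\psi(c)}P_t(g\psi)(c)\le M\psi(x)\,\P_c\{\tau>t\}.
\]
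With \eqref{E:surv} and \eqref{E:spread}, this gives $e^{\gl t}\P_x\{\tau>t\}\le Ma(t)(1+\psi(x))$ for all $x$. By Theorem \ref{T:main}, $e^{\gl t}\P_x\{X_t\in\cdot\}/a(t)\to\psi(x)\psi m$ in total variation for each $x$. We may integrate this against $\nu$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nonmin}]
Each $\rho_\mu$ is quasistationary, so $m(\psi)<\infty$ by Corollary \ref{C:half}. By \eqref{E:surv} and \eqref{E:spread}, $\sup_{x\le c}\P_x\{\tau>t\}=O(e^{-\gl t})$ for each $c\in I$. Take $\mu_0\in N$ with $\mu_0>\eta$. Near $r$, the density $f$ is at least a positive multiple of $\psi_{\mu_0}$. So $\P_\nu\{\tau>t\}$ is eventually at least a positive multiple of $e^{-\mu_0t}$. Since $\mu_0<\gl$, the contribution of any finite initial measure on $\{x\le c\}$ is $o(\P_\nu\{\tau>t\})$.

Fix $\mu\in N\setminus\{\eta\}$ and $\gep\in(0,1)$, and let $g$ be the monotone function in the hypothesis. Choose $c$ such that $|g\psi_\mu/f-1|\le\gep$ on $[c,r)$. Redefine $g$ to equal $g(c)$ to the left of $c$, and let $\nu'=g\psi_\mu m$, which is a finite measure. By the first paragraph,
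\[
\limsup_{t\to\infty}\frac{\|\nu'P_t-\nu P_t\|}{\P_\nu\{\tau>t\}}\le\gep,
\]
where $\|\cdot\|$ is the total variation norm. The normalized measures are therefore asymptotically within $2\gep$ of each other.

The measure $\nu'P_t$ has density $P_t(g\psi_\mu)$, and the ratio of this density to $\psi_\mu$ is monotone in the same direction as $g$. For nonincreasing $g$ this is Lemma \ref{L:mono}. For nondecreasing $g$, apply the lemma to $n-(g\wedge n)$, use $P_t\psi_\mu=e^{-\mu t}\psi_\mu$, and let $n\to\infty$. Thus the normalization of $\nu'P_t$ is stochastically larger than $\rho_\mu$ if $\mu>\eta$, and smaller if $\mu<\eta$. Letting $\gep\to0$, we find that for $\mu_1<\eta<\mu_2$ in $N$ and $A=(x,r)$,
\[
\rho_{\mu_2}(A)\le\liminf_{t\to\infty}F_t(\nu,A)\le\limsup_{t\to\infty}F_t(\nu,A)\le\rho_{\mu_1}(A).
\]
By \eqref{E:psi}, $\psi_\mu(y)$ is continuous and monotone in $\mu$ for each $y$. So $\rho_\mu\to\rho_\eta$ in total variation as $\mu\to\eta$, by dominated convergence, and the theorem follows.
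\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Two models in which \eqref{E:old} fails}
In the half-line model take $b\equiv-\beta$ with $\beta>0$, $p_0=0$, and $\kappa$ periodic. Let $E$ be the lowest periodic eigenvalue of $-\frac12d^2/dx^2+\kappa$, and $v>0$ its eigenfunction. At energies above $E$ all solutions oscillate. Hence $\gl=E+\beta^2/2$, and $\psi(x)$ is a multiple of $e^{\beta x}v(x)\int_0^xv^{-2}$. The density of $\psi m$ is comparable to $xe^{-\beta x}$, so the conditioned process converges. If $\kappa(x)=A(1+\cos x)$, then $E=O(\sqrt A)$, so $\liminf\kappa<\gl<\limsup\kappa$ for large $A$. Note also that $\psi\notin L^2(m)$.

For the second model take $b\equiv0$, $p_0=1$, $\beta>0$, and
\[
\kappa(x)=\frac\beta2+\frac\beta2\cdot\frac{(\beta+1)x^2-1}{(1+x^2)^2}\ge0 .
\]
Then $u_{\beta/2}(x)=(1+x^2)^{-\beta/2}$, while $u_\mu$ oscillates for $\mu>\beta/2$. So $\gl=\beta/2=\lim\kappa$. The process converges if $\beta>1$, and escapes if $\beta\le1$.

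\subsection{A model with no mortality plateau}
In the convergent case, Theorem \ref{T:main} provides an asymptotic killing rate with no assumption on $\kappa$. In the escaping case there need not be one. Take $b\equiv1$ and $p_0=1$. We construct a continuous $\kappa:[0,\infty)\to[0,1]$ in stages. Suppose that it has been defined on $[0,x_n]$, where $n\ge1$.

If $n$ is even, extend it provisionally so that $\kappa=0$ on $[x_n+1,\infty)$. The motion is transient, so $\P_0\{\tau=\infty\}>0$. There is thus $t_n>n$ with $\P_0\{\tau>t_n\}>e^{-t_n/n}$.

If $n$ is odd, extend it so that $\kappa=1$ on $[x_n+1,\infty)$. The unkilled motion dominates $W_s+s$, where $W$ is a Brownian motion. By the maximal inequality for the supermartingale $e^{-W_s-s}$, it visits $[0,x_n+1]$ after time $t/2$ with probability at most $e^{x_n+1-t/4}$. There is thus $t_n>n$ with $\P_0\{\tau>t_n\}<e^{-t_n/5}$.

In either case choose $x_{n+1}>x_n+1$ so large that the strict inequality survives any change of $\kappa$ beyond $x_{n+1}$, and keep the extension on $[0,x_{n+1}]$. For the resulting $\kappa$, the quantity $-t^{-1}\log\P_0\{\tau>t\}$ has no limit.

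\subsection{Splitting of the mass: proof of Theorem \ref{T:counter}}
Let $w(x)=e^x$ for $x\le0$, and $w(x)=1+x$ for $x\ge0$. Let $Y$ be the conservative diffusion on $\R$ with generator $\mathcal Af=\frac12f''+(w'/w)f'$, and let $q_t(x,y)$ be its transition density with respect to $2w^2dy$. Its drift is bounded and Lipschitz. Put $n(t)=(2\pi t^3)^{-1/2}$.

For $\alpha>0$, the increasing solution of $\mathcal Af=\alpha f$ is $e^{\sqrt{1+2\alpha}\,x}/w$ on $x\le0$, and the decreasing solution is $e^{-\sqrt{2\alpha}\,x}/w$ on $x\ge0$. Hence
\[
\int_0^\infty e^{-\alpha t}q_t(0,0)\,dt=\frac1{\sqrt{1+2\alpha}+\sqrt{2\alpha}}=\sqrt{1+2\alpha}-\sqrt{2\alpha}.
\]
Inverting, we find that $G(t):=q_t(0,0)=(1-e^{-t/2})\,n(t)$, and $\int_0^\infty G=1$. By (D2), $q_t(0,y)=(k_y*G)(t)$ for $y\ne0$, where $k_y$ is the density of the hitting time of $0$ from $y$:
\[
k_y(t)=\begin{cases}|y|\,n(t)\,e^{-(|y|-t)^2/2t}&\text{if }y<0,\\[2pt] \dfrac{y}{1+y}\,n(t)\,e^{-y^2/2t}&\text{if }y>0.\end{cases}
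\]
The total mass of $k_y$ is $1$ in the first case and $1/(1+y)$ in the second.

Let $\gamma(z)$ be either the constant $(1-p)/p$ or $2+\sin\log\log z$. Choose a smooth positive probability density $\phi$ on $\R$ such that, for large $z$,
\[
\phi(z)=e^{-z},\qquad\phi(-z)=\gamma(z)\,n(z).
\]
Put $u=\phi/w^2$. Then $u'/u$ is bounded and Lipschitz, and $\mathcal Au/u$ is bounded. Take $\Lambda\ge\sup\mathcal Au/u$, and let $X$ be the diffusion with
\[
b=\frac{w'}w+\frac{u'}u,\qquad\kappa=\Lambda-\frac{\mathcal Au}{u}.
\]
Its generator is $f\mapsto u^{-1}\mathcal A(uf)-\Lambda f$. By Girsanov's theorem,
\[
P_tf(x)=e^{-\Lambda t}u(x)^{-1}\E_x\bigl[(uf)(Y_t)\bigr],\qquad m(dy)=2w^2u^2\,dy .
\]
From the formula for $G$ we get $\gl=\Lambda$. Since $Y$ almost surely hits every point to the right of its starting point, $\psi$ is a multiple of $1/u$. So $\rho(dy)=\phi(y)\,dy$. This distribution is quasistationary, because $Y$ is conservative. The distribution $F_t(\delta_0,\cdot)$ has Lebesgue density proportional to $q_t(0,y)\phi(y)$.

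We use an elementary fact. Suppose that $k\ge0$ is integrable and $k(t)/n(t)=A(t)+o(1)$, where $A$ is bounded and $A(t-s)-A(t)\to0$ for each $s$. Splitting the convolution at $t/2$ and using dominated convergence on each half, we get
\begin{equation}\label{E:conv}
\frac{(k*G)(t)}{n(t)}=A(t)+\int_0^\infty k+o(1).
\end{equation}
Applied to $k_y$, this gives $q_t(0,y)/n(t)\to1$ for every $y$. The convergence is bounded on compact sets, by \eqref{E:local}.

Now take $k=\int k_y\,\phi(y)\,dy$. The points $y>0$ contribute $\int_0^\infty\frac{y}{1+y}\phi(y)\,dy+o(1)$ to $k(t)/n(t)$. The points $y<0$ contribute to $k(t)$ the amount
\[
\E\bigl[(Z/t)\,\phi(-Z);\,Z>0\bigr]\sim\gamma(t)\,n(t),
\]
where $Z$ is normal with mean $t$ and variance $t$. Indeed, the integrand is uniformly asymptotic to $\gamma(t)n(t)$ on $\{|Z-t|\le t^{2/3}\}$, and the rest of the expectation is smaller than any power of $1/t$. Also $\int_0^\infty k=\int_{-\infty}^0\phi+\int_0^\infty\frac{\phi(y)}{1+y}\,dy$. So \eqref{E:conv} gives
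\[
\frac1{n(t)}\int q_t(0,y)\phi(y)\,dy=1+\gamma(t)+o(1).
\]
Therefore, for every compact $C$,
\[
F_t(\delta_0,C)=\frac{\rho(C)}{1+\gamma(t)}+o(1).
\]
The two choices of $\gamma$ give the two assertions of the theorem. \qed

\section{Technical lemmas}\label{sec:tech}

\begin{Lem}\label{L:glue}
Suppose that $\theta_\ell>\gl$, and let $c\in I$ with $c>\ell$. There is $\mu>\gl$ such that $\E_xe^{\mu\gs_c}<\infty$ for all $x<c$. If $\ell$ is not natural, these expectations are bounded in $x$.
\end{Lem}

\begin{proof}
Call a relatively open interval $J\subset I$ \emph{short} if $\E_xe^{\mu\gs_J}<\infty$ for some $\mu>\gl$ and some $x\in J$. By regularity and the strong Markov property, the same $\mu$ then works for every $x\in J$. Subintervals of short intervals are short. Some $I_d$ is short by hypothesis, and every point has a short neighborhood by (D3). By compactness, it is enough to show that the union $J$ of two overlapping short intervals $J_1,J_2$ is short, provided that $J\ne I$.

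We may assume that $J_1$ extends further to the left and $J_2$ further to the right. Choose $x<y$ in $J_1\cap J_2$, and write $\gs=\gs_J$. From $x$ the process stays in $J_1$ until $\gs\wedge T_y$, and from $y$ it stays in $J_2$ until $\gs\wedge T_x$. So for $\mu$ in a neighborhood of $\gl$, the quantities
\[
A_1=\E_xe^{\mu(\gs\wedge T_y)},\qquad A_2=\E_ye^{\mu(\gs\wedge T_x)}
\]
are finite, and
\[
R(\mu)=\E_x\bigl[e^{\mu T_y};\,T_y<\gs\bigr]\;\E_y\bigl[e^{\mu T_x};\,T_x<\gs\bigr]
\]
is finite and continuous. Since $J\ne I$, a round trip from $x$ to $y$ and back has positive probability of visiting $I\setminus J$. By Lemma \ref{L:lower},
\[
R(\gl)<h_\gl(x,y)h_\gl(y,x)\le1 .
\]
Choose $\mu>\gl$ with $R(\mu)<1$. Summing over the number of round trips completed before $\gs$, we get
\[
\E_xe^{\mu\gs}\le(A_1+A_1A_2)\sum_{j\ge0}R(\mu)^j<\infty .
\]

If $\ell$ is not natural, (D3) gives $d\in(\ell,c)$ with $\sup_{x<d}\E_xe^{\mu\gs_d}<\infty$. For $x<d$ we have $\E_xe^{\mu\gs_c}\le\E_xe^{\mu\gs_d}\,\E_de^{\mu\gs_c}$. For $d\le x<c$ we have $\E_xe^{\mu\gs_c}\le\E_de^{\mu\gs_c}/\P_d\{T_c<\infty\}$.
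\end{proof}

\begin{Lem}\label{L:green}
Let $x<c$ be points of $I$.
\begin{enumerate}
\item If $\mu>\gl$ and $\E_xe^{\mu\gs_c}<\infty$, then
\[
\int_0^\infty e^{\mu t}p^c_t(x,x)\,dt<\infty\quad\text{and}\quad\int_{y\le x}h_\mu(y,x)\bigl(1+\psi(y)\bigr)\,m(dy)<\infty .
\]
In particular $\int_{y\le x}\psi\,dm<\infty$.
\item If $\theta_\ell<\gl$, then $\int_{y\le x}\psi\,dm=\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $\mu\ge0$ and $y<c$, put
\[
\Gamma_\mu=\int_0^\infty e^{\mu t}p^c_t(x,x)\,dt\in(0,\infty],\qquad h^c_\mu(y)=\E_y\bigl[e^{\mu T_x};\,T_x<\gs_c\bigr].
\]
Note that $h^c_\mu(y)=h_\mu(y,x)$ for $y\le x$. Applying (D2) to the process killed at $c$ gives $\int_0^\infty e^{\mu t}p^c_t(x,y)\,dt=\Gamma_\mu h^c_\mu(y)$. Integrating over $y$, we get for $\mu>0$
\begin{equation}\label{E:green}
\mu^{-1}\bigl(\E_xe^{\mu\gs_c}-1\bigr)=\Gamma_\mu\int_{I_c}h^c_\mu\,dm .
\end{equation}

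(1) Both factors on the right of \eqref{E:green} are positive, so both are finite. By Chapman--Kolmogorov,
\[
\Gamma_\mu\Gamma_\gl\int_{I_c}h^c_\mu h^c_\gl\,dm=\int_0^\infty\!\!\int_0^\infty e^{\mu s+\gl t}p^c_{s+t}(x,x)\,ds\,dt\le\frac{\Gamma_\mu}{\mu-\gl}.
\]
For $y\le x$ we have $\psi(y)/\psi(x)=h^c_\gl(y)\le h_\mu(y,x)$, and the claims follow.

(2) Take $\mu\in(\theta_\ell,\gl)$. The left side of \eqref{E:green} is infinite. The factor $\Gamma_\mu$ is finite, by (D1) and the bound $p^c_t(x,x)\le e^{-\gl t}a_x(1)$ for $t\ge1$. So $h^c_\mu$ is not integrable on $I_c$. Now $h^c_\mu\le h_\gl(\cdot,x)$, and the latter function is bounded on $[x,c]$ and equals $\psi/\psi(x)$ to the left of $x$. Hence $\int_{y\le x}\psi\,dm=\infty$.
\end{proof}

\end{document}
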